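# Accuracy of the approximate fourth integral for distant orbits in exact bumpy spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

Gair, Li and Mandel found numerically that most bound geodesics in the Manko–Novikov spacetimes are nearly triperiodic and have an approximate fourth integral. We prove a sharp form of this statement for distant orbits in any stationary, axisymmetric, asymptotically flat vacuum spacetime of mass $M>0$. The deviation from Kerr need not be small, and reflection symmetry is not required. Consider eccentric, inclined orbits with large semilatus rectum $p$. All but a fraction $(M/p)^{(1-o(1))p/6M}$ of them are exactly triperiodic, and on every one of them a Carter-like quantity is conserved to that accuracy for all time. We then show that the constant $1/6$ cannot be improved. Both bounds are attained along a sequence of resonances in the Manko–Novikov family, for every subextremal spin and every anomalous quadrupole moment outside a set of Hausdorff dimension zero.

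## I. Introduction

Waveform models for extreme-mass-ratio inspirals treat the small body as moving through a sequence of triperiodic geodesics. Around a Kerr black hole this is justified by the Carter constant [1]. A test of the Kerr hypothesis must also model spacetimes that have no such constant, so one needs to know how much of this structure survives in them.

Gair, Li and Mandel [2] integrated geodesics in the exact vacuum solutions of Manko and Novikov [3], which add an anomalous quadrupole moment $q$ to a Kerr metric of spin $\chi$. Orbits in the outer allowed region gave closed curves on Poincaré maps and discrete spectra. For $\chi=0$, and for $q<0$, every orbit they examined looked regular. Later computations found thin island chains at low-order resonances in the outer region [4,5], whose widths grow as the square root of the deformation [6]. Analytic work has excluded exact Carter-type constants of particular forms [7,8].

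Two earlier results are closest to ours. Xue [9] applied the Kolmogorov–Arnold–Moser (KAM) theorem to bound geodesics in sufficiently small perturbations of Schwarzschild and Kerr. That theorem leaves out a set whose measure is of the order of the square root of the perturbation. Brink, Geyer and Hinderer [10] located the resonances of Kerr. They argued heuristically that those beyond about 50 Schwarzschild radii have too high an order to matter.

We determine how small the failure of integrability is at large distance in a fixed spacetime. The answer is

$$
\exp\left[-\left(\frac16+o(1)\right)\frac pM\ln\frac pM\right]. \tag{1}
$$

Theorem 1 shows that (1) bounds both the fraction of orbits that are not triperiodic and the all-time variation of an approximate fourth integral. Theorem 2 gives matching lower bounds in the Manko–Novikov spacetimes, at finite $q$.

As in Arnold's treatment of degenerate systems [11], we use a slow precession to remove the Kepler degeneracy. Here it is the relativistic periapsis advance. Averaging on a complex strip of fixed width, in the manner of Neishtadt [12], would then give a bound $e^{-cp/M}$. The new ingredient is that the Poincaré map stays close to a twist map on a strip of width almost $\ln(p/M)$. The lowest resonant harmonic has order about $p/3M$, and the width of a resonance is the square root of its amplitude. These three facts produce (1).

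Section II describes the spacetimes and the geodesic equations. Section III proves the upper bounds, Sec. IV proves the lower bounds, and Sec. V summarizes. Two appendices evaluate a resonant Fourier coefficient. We use geometric units with $M=1$. The letter $c$ denotes small positive constants, and $\asymp$ means equality up to constant factors.

## II. Bumpy spacetimes

### A. Spacetime properties

In Weyl–Papapetrou coordinates the metric is

$$
ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]. \tag{2}
$$

Put $\rho=r\sin\theta$, $z=r\cos\theta$, $u=1/r$ and $\xi=u\cos\theta$. We call the metric *admissible* if

$$
f=1-2u\hat f,\qquad u\omega=(u^2-\xi^2)\hat\omega,\qquad \gamma=(u^2-\xi^2)\hat\gamma, \tag{3}
$$

where $\hat f,\hat\omega,\hat\gamma$ are convergent power series in $(u,\xi)$ with $\hat f(0,0)=1$ and $\partial_u\hat f(0,0)=-1$.

This is the standard form of an asymptotically flat vacuum exterior. If $\mathcal E$ is the Ernst potential, then $(1-\mathcal E)/(1+\mathcal E)$ is $u$ times a convergent series in $\rho^2/r^4=u^2-\xi^2$ and $z/r^2=\xi$, with constant term $M$ [13]. This gives the stated form of $f=\operatorname{Re}\mathcal E$. The field equations express $\partial_r\omega$ and $\partial_r\gamma$ as $u^2\sin^2\theta$ and $u^3\sin^2\theta$ times convergent series in $(u,\xi)$. Integration from infinity gives the rest of (3). Theorem 1 uses nothing about the metric beyond (3).

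For the Manko–Novikov metric with $0\le\chi<1$, set $k=\sqrt{1-\chi^2}$, $\alpha=-\chi/(1+k)$ and $\beta=q/k^3$. Prolate coordinates are defined by $\rho=k\sqrt{XY}$ and $z=kxy$, where $X=x^2-1$ and $Y=1-y^2$. Let $R=\sqrt{x^2+y^2-1}=r/k$, and let $P_j$ be the Legendre polynomial evaluated at $xy/R$. The formulae of [3], as given in [5], can be arranged as

$$
\begin{gathered}
f=\frac{e^{2\psi}A}{A+N},\qquad \omega=\frac{2ke^{-2\psi}C}{A}+2\chi,\qquad e^{2\gamma}=\frac{e^{2\tilde\gamma}A}{(1-\alpha^2)^2(x^2-y^2)},\\
A=XA_1^2-YA_2^2,\qquad N=2(A_1C_1+A_2C_2),\qquad C=XA_1C_2+YA_2C_1,\\
A_1=1+ab,\quad A_2=b-a,\quad C_1=A_1+x(1-ab),\quad C_2=A_2-y(a+b),\\
\psi=\beta P_2/R^3,\qquad a=-\alpha e^{-2\beta\Sigma_-},\qquad b=\alpha e^{-2\beta\Sigma_+},\\
\tilde\gamma=\beta(\Sigma_-+\Sigma_+)+\frac{3\beta^2}{2R^6}(P_3^2-P_2^2),\qquad
\Sigma_\pm=(x\pm y)\sum_{j=0}^2\frac{(\mp1)^jP_j}{R^{j+1}}-1 .
\end{gathered}\tag{4}
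$$

We need this metric to be admissible for complex $q$, uniformly on bounded sets. Since $ku(x\pm y)=(1\pm2k\xi+k^2u^2)^{1/2}$, the functions $\psi/u$, $\Sigma_\pm$, $\tilde\gamma$, $u^2A$, $uN$ and $u^3C$ are convergent series in $(u,\xi)$. Both $u^2A$ and $u^2(x^2-y^2)$ are nonzero at the origin.

On $y=1$ we have $\Sigma_\pm=\pm x^{-3}$, which gives $\omega=\gamma=0$. The same holds on $y=-1$ by reflection. Hence $u\omega$ and $\gamma$ are divisible by $u^2-\xi^2$. Finally, $\psi$ and $\Sigma_\pm$ are $O(u^3)$ at fixed $\theta$, so $f$ agrees with its Kerr value through order $u^2$. This verifies (3).

### B. Geodesic motion

Fix the specific energy $E$ and axial angular momentum $L_z\neq0$. Let $G^2=p_\theta^2+L_z^2/\sin^2\theta$, and let $\vartheta$ be the angle conjugate to $G$, so that $\cos\theta=(1-L_z^2/G^2)^{1/2}\sin\vartheta$. The mass-shell condition is

$$
r^2p_r^2+G^2=(E^2-1)r^2+2r+V, \tag{5}
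$$

$$
V=(E^2-1)r^2V_1+rV_2+L_zuV_3+L_z^2u^2V_4+V_5 . \tag{6}
$$

The coefficients are convergent series in $(u,\xi)$:

$$
\begin{gathered}
V_1=e^{2\gamma}f^{-2}-1=4u+O_2,\qquad V_2=2\hat fe^{2\gamma}f^{-2}-2=6u+2\hat f_\xi(0,0)\,\xi+O_2,\\
V_3=2Ee^{2\gamma}\hat\omega,\qquad V_4=-\frac{e^{2\gamma}-1}{u^2-\xi^2},\qquad V_5=-E^2e^{2\gamma}(u^2-\xi^2)\hat\omega^2,
\end{gathered}\tag{7}
$$

where $O_2=O(|u|^2+|\xi|^2)$.

We label a family of orbits by a semilatus rectum $p$, an eccentricity $0<e<1$ and an inclination $\iota$:

$$
\epsilon=1/p,\qquad E^2=1-(1-e^2)\epsilon,\qquad L_z=\epsilon^{-1/2}\cos\iota .
$$

The scaled variables are $I=\sqrt\epsilon\,G$, $U=u/\epsilon$ and $P=p_r/\sqrt\epsilon$. Take as Hamiltonian half the difference of the two sides of (5). Its time $\lambda$ is an analogue of Mino time [14]. With a prime for $\sqrt\epsilon\,d/d\lambda$,

$$
U'=-P,\qquad P'=I^2U-1+O(\epsilon),\qquad I'=O(\epsilon),\qquad \vartheta'=I+O(\epsilon). \tag{8}
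$$

These equations hold on bounded complex sets with $I$ near 1. They are regular at $U=0$, because the only pole of $V$ there is $4(E^2-1)/u$, which does not involve $G$ or $\vartheta$.

For $V=0$ the motion is Keplerian. Its radial momentum $P_K$ and true anomaly $v$ are the functions of $(U,I)$ given by

$$
I^2U=1+e_I\cos v,\qquad IP_K=e_I\sin v,\qquad e_I^2=1-(1-e^2)I^2 .
$$

Put $g=\vartheta-v$. Then $(I,g)$ are canonical coordinates on the Poincaré section $U=1$, $P>0$. By (8), the return map $T$ is defined on the annulus

$$
\mathbb A_\delta=\{|I-1|\le\delta,\ g\in\mathbb R/2\pi\mathbb Z\}
$$

for small $\delta$ and $\epsilon$. These orbits cannot reach $u=0$, where (5) would give $p_r^2=E^2-1<0$. An *invariant graph* will mean a continuous graph $I=I(g)$ that $T$ maps onto itself.

## III. Isolating integrals

**Theorem 1.** *Fix an admissible metric and numbers $e_0,s_0,\eta\in(0,1)$. There are $\delta>0$ and $p_0$ such that the following hold whenever $p\ge p_0$, $e_0\le e<1$ and $\sin\iota\ge s_0$.*

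*(a) There is a real-analytic function $J=I+O(1/p)$ near $\mathbb A_\delta$ with the following property. Every geodesic through $\mathbb A_\delta$ returns to the section forever in both time directions, and its values of $J$ at all these crossings differ by at most $p^{-(1-\eta)p/6}$.*

*(b) Apart from a set of area at most $p^{-(1-\eta)p/6}$, the annulus $\mathbb A_\delta$ is covered by smooth invariant graphs whose geodesics are triperiodic in $t$.*

It suffices to prove this for $\eta\le1/3$ and with $1-\eta$ replaced by $1-3\eta$. Put

$$
\sigma=(1-\eta)\ln(1/\epsilon).
$$

We will use Cauchy's estimates a fixed number of times. Each use reduces $\delta$ and narrows the strip in $g$ by a bounded amount. Adding a constant to $\sigma$ changes only the constants in our bounds, so we do not track these margins. All estimates are uniform and holomorphic in a complex parameter such as $q$, provided (3) is.

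### A. The Poincaré map

**Lemma 1.** *The map $T$ extends to an exact symplectic holomorphic map on $|I-1|\le\delta$, $|\operatorname{Im}g|\le\sigma$. On this domain*

$$
T(I,g)=\left(I,\ g+6\pi\epsilon/I^2\right)+O(\epsilon^{1+\eta}). \tag{9}
$$

A direct estimate at real radii gives only an error $O(\epsilon^\eta)$ on this strip, which is larger than the precession. We gain the missing factor $\epsilon$ by moving the orbit to complex radii.

*Proof.* **Radius as time.** Write $U=1+e\cos s$, so that $P_K^2=e^2\sin^2s-(I^2-1)U^2$. Fix $t_0$ with $e_0\sinh t_0\ge2$. For $|t|\ge t_0$ let $\Pi_t$ be the polygonal path

$$
\pi/2\ \to\ \pi/2-it\ \to\ 5\pi/2-it\ \to\ 5\pi/2 .
$$

On these paths $|U|\asymp|P_K|\asymp\exp|\operatorname{Im}s|$. The difference $v-s$ is $O(\delta)$ and $2\pi$-periodic in $s$.

The form $G\,d\vartheta+p_r\,dr$ differs from $G\,dg+\sqrt\epsilon(P-P_K)\,dr$ by an exact form. Also $P^2-P_K^2=\epsilon U^2V$ and $\partial_sv=Ie\sin s/P_K$. With $s$ as time, $(I,g)$ therefore evolves under the Hamiltonian

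$$
\mathcal K=-\frac{\epsilon Ve\sin s}{P+P_K}=-\frac{\epsilon V}{2I}\,\frac{\partial v}{\partial s}\,\bigl[1+O(\epsilon V)\bigr], \tag{10}
$$

as long as $\epsilon V$ is small.

For real initial data, evolution along $\Pi_{\pm t_0}$ equals $T$. To see this, note that for Kepler motion each path lifts to a path in complex $\lambda$ that starts at $0$ and ends at the real return time. Since $U'\neq0$ along the lift, it persists under the perturbation (8). Its endpoint is the unique nearby zero of $U-1$, which is the perturbed return time.

Now allow $|\operatorname{Im}g|\le\sigma$. On $\Pi_{\pm t_0}$ we have $u=O(\epsilon)$ and $\xi=O(\epsilon^\eta)$, so $\epsilon V=O(\epsilon^\eta)$. Evolution along either path gives the holomorphic extension of $T$. It is exact because $\mathcal K$ is periodic in $g$. By the maximum principle it is enough to prove (9) on the lines $\operatorname{Im}g=\pm\sigma$. We treat the upper sign with $t>0$. The lower sign is identical with $t<0$.

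**Deforming the path.** Let $t_1=\frac23\ln(1/\epsilon)\le\sigma$. At a point of such a path with $\operatorname{Im}s=-h$ and $0\le h\le t_1$,

$$
|u|\asymp\epsilon e^{h}=O(\epsilon^{1/3}),\qquad \cos\theta=O(e^{\sigma-h}),\qquad \xi=O(\epsilon^\eta).
$$

Equations (6) and (7) give

$$
\epsilon V=O\left(\epsilon^\eta e^{-h}+\epsilon^{3/2}e^{h}+\epsilon^2e^{2h}+\epsilon\right). \tag{11}
$$

The integral of this bound along $\Pi_t$ is $O(\epsilon^\eta)$ for every $t_0\le t\le t_1$. So the solution exists along each of these paths, and its endpoint does not depend on $t$. Taking $t=t_1$ and using periodicity in $s$, we obtain

$$
T=\mathcal C^{-1}\circ T_1\circ\mathcal C .
$$

Here $\mathcal C=\mathrm{id}+O(\epsilon^\eta)$ is evolution down the first leg, and $T_1$ is evolution along the horizontal leg. On the horizontal leg (11) is $O(\epsilon^{2/3})$. Up to an error $O(\epsilon^{4/3})$, the displacement $T_1-\mathrm{id}$ is therefore the Hamiltonian vector field of

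$$
-\frac{\epsilon}{2I}\oint V\,dv ,
$$

where the integral is over one period at fixed $(I,g)$.

**The average.** We shift the contour separately for two groups of terms in (6).

For the first two terms, move it down to $\operatorname{Im}v=-\sigma$. No zero of $u$ is crossed, and $u$ and $\xi$ remain $O(\epsilon^\eta)$. On the new contour $|u|\asymp\epsilon^\eta$ and $\cos\theta=O(1)$. The two terms sum to

$$
O(\epsilon^{1-\eta})+6+2\hat f_\xi(0,0)\cos\theta+O(\epsilon^\eta),
$$

and $\cos\theta$ has zero mean.

The last three terms are regular at $u=0$. For them we move the contour to the real axis, where they are $O(\epsilon^{1/2})$, $O(\epsilon)$ and $O(\epsilon^\eta)$.

Thus $\oint V\,dv=12\pi+O(\epsilon^\eta)$, and $T_1$ satisfies (9). Since $T_1-\mathrm{id}=O(\epsilon)$, conjugation by $\mathcal C$ changes it by $O(\epsilon^{1+\eta})$. ∎

### B. The approximate integral

Let $n$ be the integer nearest to $1/(3\epsilon)$. Let $F$ be $T^n$ followed by $g\mapsto g-2\pi$, and put

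$$
\mu=\epsilon^{(1-2\eta)/(3\epsilon)} .
$$

**Lemma 2.** *There is an exact symplectic change of variables $(J,\varphi)=(I,g)+O(\epsilon)$ such that, for $|J-1|\le\delta$ and $|\operatorname{Im}\varphi|\le2$,*

$$
F(J,\varphi)=(J,\ \varphi+\tau(J))+O(\mu),\qquad \tau(J)=2\pi(J^{-2}-1)+O(\epsilon^\eta). \tag{12}
$$

*Each of $T,\dots,T^n$ changes $J$ by $O(\mu)$. The change of variables is real when the metric is real.*

*Proof.* Let $T_0$ be the time-one map of $h_0(I)=-6\pi\epsilon/I$. By Lemma 1, $T_0^{-1}T$ has a generating function $\bar Ig+w(\bar I,g)$, where $w=O(\epsilon^{1+\eta})$ is periodic in $g$. Compose the map generated by $\bar Ig+tw$ with the time-$t$ flow of $h_0$, for an auxiliary time $0\le t\le1$. This exhibits $T$ as the time-one map of a Hamiltonian

$$
h_0(I)+h_1(I,g,t),\qquad h_1=O(\epsilon^{1+\eta})\quad\text{for }|\operatorname{Im}g|\le\sigma .
$$

For functions $Z=\sum_jZ_j(J,t)e^{ijg}$ we use the algebra norm $\|Z\|=\sum_je^{\sigma|j|}\sup_{J,t}|Z_j|$. Put $\nu=h_0'(J)=6\pi\epsilon/J^2$ and

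$$
B(Z)=h_0(J+Z)-h_0(J)-\nu Z+h_1(J+Z,g,t).
$$

Taylor expansion in $Z$ and Cauchy's estimates give, for small $\|Z\|$,

$$
\|B(Z)\|=O(\epsilon\|Z\|^2+\epsilon^{1+\eta}),\qquad \|dB(Z)\|=O(\epsilon\|Z\|+\epsilon^{1+\eta}). \tag{13}
$$

Let $K=(1-\eta)/(3\epsilon)$. We seek $S=\sum_{0<|j|\le K}S_j(J,t)e^{ijg}$ such that

$$
\partial_tS_j+ij\nu S_j=-B_j(\partial_gS),\qquad S_j(J,1)=S_j(J,0).
$$

With $B_j$ extended periodically in $t$, this is equivalent to

$$
ijS_j(t)=-\frac{ij}{1-e^{-ij\nu}}\int_0^1e^{-ij\nu t'}B_j(t-t')\,dt' . \tag{14}
$$

Choose $\delta$ so that $|J|^{-2}\le1+\eta$. Then $|j\nu|\le2\pi(1-\eta^2)$. The function $\zeta/(1-e^{-i\zeta})$ is bounded on the disc of that radius, so the prefactor in (14) is $O(1/\epsilon)$, uniformly in $j$.

Equation (14) thus reads $Z=\mathcal LB(Z)$ for $Z=\partial_gS$, where $\mathcal L$ is linear and $\|\mathcal L\|=O(1/\epsilon)$. By (13), $\mathcal LB$ is a contraction on a ball of radius $O(\epsilon^\eta)$. This determines $S$ with no further loss of strip width.

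Define $(J,\varphi)$ by $I=J+\partial_gS$ and $\varphi=g+\partial_JS$. The transformation is the same at $t=0$ and $t=1$. Because $S$ has no zero mode, it is $O(\epsilon^\eta e^{-\sigma})=O(\epsilon)$ for $|\operatorname{Im}g|\le5$. The new Hamiltonian is

$$
h_0(J)+B_0(J,t)+\sum_{|j|>K}B_je^{ijg},\qquad B_0=O(\epsilon^{1+\eta}).
$$

For $|\operatorname{Im}g|\le5$ the last sum is at most

$$
e^{-K(\sigma-5)}=\mu\,\epsilon^{\eta^2/(3\epsilon)}e^{5K}.
$$

For small $\epsilon$ this is less than $\mu$ times any fixed power of $\epsilon$. Integrating over $n$ periods gives the lemma. ∎

### C. Triperiodic orbits

We use the following form of the KAM theorem [15]. Let $F$ be real, exact symplectic and holomorphic on a fixed complex neighborhood of an annulus. Suppose it lies within $O(\mu)$ of a map $(J,\varphi+\tau(J))$, where $|\tau'|$ lies between fixed positive constants. Then for small $\mu$ it has smooth invariant graphs with these properties:

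- On each graph, $F$ is smoothly conjugate to a Diophantine rotation.
- Each graph lies within $O(\sqrt\mu)$ of a circle $J=\text{const}$.
- The graphs cover any fixed smaller annulus up to area $O(\sqrt\mu)$.

*Proof of Theorem 1.* Apply this theorem to (12), and let $\mathcal G$ be one of the graphs. The curve $T\mathcal G$ is $F$-invariant, and it meets $\mathcal G$ because $T$ is exact. The intersection is closed and $F$-invariant, and every $F$-orbit in $\mathcal G$ is dense. Hence $T\mathcal G=\mathcal G$.

On $\mathcal G$ the map $T$ commutes with an irrational rotation, so it is a rotation in the same coordinate. Its angle is Diophantine, because $n$ times that angle is. The increments of coordinate time and azimuth between crossings are smooth functions on $\mathcal G$. Over a Diophantine rotation, each such function is a constant plus a smooth coboundary. The geodesic is therefore quasiperiodic in $t$ with three frequencies. Since $\sqrt\mu=p^{-(1-2\eta)p/6}$, this proves (b).

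The area and closeness estimates place every point of a smaller annulus between two invariant graphs that are within $O(\sqrt\mu)$ of it in $J$. The region between them is $T$-invariant. This proves (a). ∎

## IV. Resonances in the Manko–Novikov spacetimes

For $p=3n$, the annulus contains the resonance at which the radial and polar frequencies are in the ratio $n:(n+1)$.

**Theorem 2.** *Fix $0\le\chi<1$, $0<e<1$ and a closed interval of positive length in $(0,\pi/2)$. There are inclinations $\iota_n$ in this interval and a set $\mathcal Z\subset\mathbb R$ of Hausdorff dimension zero with the following property. For every real $q\notin\mathcal Z$, every $\eta>0$ and every small $\delta>0$, there are infinitely many even $n$ for which, with $p=3n$ and $\iota=\iota_n$:*

*(a) The annulus $\mathbb A_\delta$ contains an open set of area at least $p^{-(1+\eta)p/6}$ that meets no invariant graph.*

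*(b) Every $C^1$ function $\tilde J$ on $\mathbb A_\delta$ with $|\partial_I\tilde J-1|+|\partial_g\tilde J|\le1/100$ changes by at least $p^{-(1+\eta)p/6}$ along some orbit.*

Throughout this section $\epsilon=1/(3n)$, so $\mu=\epsilon^{(1-2\eta)n}$.

### A. The resonant kick

Let $q$ lie in a fixed complex disc, let $n$ be large, and let $|\operatorname{Im}g|\le1$. By (12) and Rouché's theorem, there is a unique $\Gamma(g)$ near 1 at which $F$ leaves $g$ unchanged. This is the curve used in the usual proof of the Poincaré–Birkhoff theorem. Define the kick $D_n$ by

$$
F(\Gamma(g),g)=(\Gamma(g)+D_n(g;q),\ g).
$$

Both $\Gamma$ and $D_n$ are holomorphic in $(g,q)$, and their definition does not involve $\eta$. The vanishing of the $g$-displacement in (12) forces $\tau(J)=O(\mu)$ on $\Gamma$. Hence, for every small $\eta>0$,

$$
D_n=O(\mu),\qquad \partial_gD_n=O(\mu),\qquad \partial_g\Gamma=O(\epsilon). \tag{15}
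$$

In prolate coordinates the motion has Hamiltonian $\frac12(Xp_x^2+Yp_y^2-\mathcal W)$ on its zero level, with $\mathcal W$ given in Appendix A. A dot will denote differentiation with respect to its time $\lambda$. At $q=0$ we have $\mathcal W=\mathcal W_x(x)+\mathcal W_y(y)$, and $Q=Yp_y^2-\mathcal W_y$ is a form of the Carter constant.

On the section, $\epsilon Q=I^2+o(1)$ in $C^1$, so $Q$ is monotone in $I$. It follows that $D_n(g;0)=0$. At $q=0$ the curve $\Gamma$ is the section of a Kerr torus whose orbits close after $n$ radial and $n+1$ polar periods.

Put $\mathcal W_1=\partial_q\mathcal W|_{q=0}$. Then $\dot Q=q\,\dot y\,\partial_y\mathcal W_1+O(q^2)$ at fixed $n$. Comparing $Q$ at the two ends of the orbit that defines $D_n$ gives the Melnikov formula

$$
\partial_IQ\ \partial_qD_n(g;0)=\oint\dot y\,\partial_y\mathcal W_1\,d\lambda . \tag{16}
$$

The integral is taken around the closed Kerr orbit.

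Let $w_x$ and $w_y$ be the radial and polar angles that increase uniformly with $\lambda$ on this torus. As a function of the initial value of $w_y$, the right side of (16) has $n$th Fourier coefficient $2\pi i\,n(n+1)c_n$, where

$$
c_n=\frac1{4\pi^2}\iint\mathcal W_1\,e^{i(n+1)w_x-inw_y}\,dw_x\,dw_y . \tag{17}
$$

Appendix B shows that $\iota_n$ can be chosen so that $|c_n|\ge(c\epsilon)^{n+1}$ for all large even $n$. Since $\partial_IQ=O(1/\epsilon)$, there are real numbers $g_n$ with

$$
|\partial_qD_n(g_n;0)|\ge(c\epsilon)^{n+1}. \tag{18}
$$

### B. Finite quadrupole moments

The upper bound (15) holds on every disc in $q$, and (18) nearly attains it at the center. Potential theory now carries the lower bound to finite $q$. The idea of using potential theory in a parameter is taken from Pérez-Marco's work on divergent normal forms [16].

On any fixed disc centered at $0$, the functions

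$$
\Lambda_n(q)=1+\frac{\ln|D_n(g_n;q)/q|}{n\ln n}
$$

are subharmonic for large even $n$. By (15) and the maximum principle, they are uniformly bounded above and $\Lambda=\limsup\Lambda_n\le0$. By (18), $\Lambda(0)\ge0$.

For such a sequence, the Brelot–Cartan theorem states that the upper semicontinuous regularization $\Lambda^*$ is subharmonic and equals $\Lambda$ outside a polar set [17, Sec. 3.4]. Here $\Lambda^*\le0$ and $\Lambda^*(0)=0$, so $\Lambda^*\equiv0$ by the maximum principle.

Let $\mathcal Z$ consist of $0$ and the real points of these polar sets, for all discs of integer radius. Polar sets have Hausdorff dimension zero, and so does $\mathcal Z$. For $q\notin\mathcal Z$ and any $\eta>0$,

$$
d:=|D_n(g_n;q)|\ge\epsilon^{(1+\eta)n}\quad\text{for infinitely many even }n. \tag{19}
$$

### C. Orbits that turn around

*Proof of Theorem 2.* Fix $q$ and a large $n$ satisfying (19). Use the area-preserving coordinates $(\Delta,g)$, where $\Delta=I-\Gamma(g)$. Near $\Delta=0$ the map $F$ is

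$$
\bar g=g-(4\pi+o(1))\Delta,\qquad \bar\Delta=\Delta+D_n(g)+O(\mu|\Delta|+\Delta^2). \tag{20}
$$

The first equation follows from (12). For the second, the condition $\det dF=1$ at $\Delta=0$ gives

$$
\partial_\Delta\bar\Delta=1+\partial_\Delta\bar g\ \partial_gD_n=1+O(\mu).
$$

Put $l=c_1d/\mu$ and $\Delta_0=c_2\sqrt{dl}$, with $c_1$ and then $c_2$ chosen small. Then $d\ll\Delta_0$. Consider the box $|\Delta|\le2\Delta_0$, $|g-g_n|\le l$. By (15) and (20), each step in this box changes $\Delta$ in one fixed direction, by an amount between $d/2$ and $3d/2$. It changes $g$ by at most $26\Delta_0$.

Start anywhere in the smaller box $|\Delta|<\Delta_0$, $|g-g_n|<l/2$. Iterate forward, and also backward, until $|\Delta|$ first exceeds $\Delta_0$. This takes $O(\Delta_0/d)$ steps. During them $g$ moves by $O(\Delta_0^2/d)=O(c_2^2l)$, so the orbit stays in the larger box.

The two endpoints have opposite signs of $\Delta$. Hence $\bar g-g$ takes both signs along the orbit. This is impossible on an invariant graph, where $F$ acts on $g$ as an increasing homeomorphism of the line. The smaller box therefore meets no invariant graph. Its area is

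$$
2\Delta_0l\asymp d^2\mu^{-3/2}\ge\epsilon^{(1/2+5\eta)n}.
$$

Since $n/2=p/6$ and $\eta$ is arbitrary, (a) follows.

For (b), take the orbit through $\Delta=0$, $g=g_n$. Its forward and backward halves move away from $g_n$ in the same direction, with opposite signs of $\Delta$. Stop each half when $|\Delta|$ first exceeds $\Delta_0$. The endpoint of the half that has moved less in $g$ is within $26\Delta_0$, in $g$, of a point on the other half. These two points differ by at least $\Delta_0$ in $\Delta$. Because $\partial_g\Gamma=O(\epsilon)$, their values of $\tilde J$ differ by at least

$$
\Delta_0/2\asymp d\mu^{-1/2}\ge\epsilon^{(1/2+2\eta)n}.\qquad∎
$$

### D. Comparison to other results

Theorem 1 proves, for distant orbits, the regularity reported in [2] and anticipated in [10]. It holds in a fixed spacetime, whereas [9] requires the deviation from Kerr to be small. The square-root estimate, applied directly to a quadrupole at distance $p$, can give no more than a power of $1/p$.

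Theorem 2 includes $\chi=0$ and $q<0$, the cases in which [2] saw only regular motion. For $q\notin\mathcal Z$ it excludes any exact integral whose level curves are graphs filling these annuli, whatever its dependence on the momenta. The broken resonances occur at arbitrarily large radii and at finite $q$. Those studied in [4–6] are of low order.

## V. Summary

Far from an isolated stationary axisymmetric source, geodesic motion is integrable up to the error (1). This error controls both the set of orbits that are not triperiodic and the drift of a fourth integral over infinite time. The exponent depends only on the mass, and the Manko–Novikov family shows that it is optimal.

The results have several limits. The threshold $p_0$ depends on the spacetime and has not been computed, so we make no claim about the strong-field orbits plotted in [2]. The constants are uniform as $e\to1$, but we have not treated the circular or equatorial limits. Theorem 2 does not identify $\mathcal Z$, so it does not certify any individual value of $q$. The orbits it produces need not be chaotic, since they may librate inside islands. Radiation reaction has been neglected throughout.

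## Appendix A: The Manko–Novikov Hamiltonian

The definitions (4) imply $XYN^2-4C^2=4A(YC_1^2-XC_2^2)$. This identity cancels every denominator $A$ in the mass-shell condition, which becomes $Xp_x^2+Yp_y^2=\mathcal W$. With $\ell=L_z-2\chi E$,

$$
\begin{aligned}
\mathcal W=\frac{e^{2\tilde\gamma}}{(1-\alpha^2)^2}\Big\{&k^2\left[E^2e^{-4\psi}(A+2N)-e^{-2\psi}(A+N)\right]\\
&+\frac{(\ell A_2+2kEe^{-2\psi}C_1)^2}{X}-\frac{(\ell A_1-2kEe^{-2\psi}C_2)^2}{Y}\Big\}.
\end{aligned}\tag{A1}
$$

At $q=0$ this separates into the Kerr expressions

$$
\begin{aligned}
\mathcal W_x&=(E^2-1)k^2X+2(2E^2-1)(1+kx)+\frac{[2E(1+kx)-\chi L_z]^2}{k^2X},\\
\mathcal W_y&=-(E^2-1)\chi^2Y-L_z^2/Y .
\end{aligned}\tag{A2}
$$

The derivative $\mathcal W_1$ is even in $y$. It is a polynomial in $x$, $y$ and $1/R$, divided by $XY$, and its strongest singularity at $R=0$ is $R^{-5}$. It has no pole at $Y=0$, because the singular part of (A1) there is $-L_z^2/Y$ for every $q$. It is $O(1/x)$ as $x\to\infty$ at fixed $y$.

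The factor $R^{-5}$ enters only through $P_2/R^3$. Near $R=0$, therefore,

$$
\mathcal W_1=k^{-3}\mathcal A\,P_2/R^3+O(R^{-3}).
$$

Here $\mathcal A$ is the first variation of (A1) about Kerr under

$$
\delta\psi=1,\qquad\delta\tilde\gamma=2x,\qquad\delta a=2\alpha(x-y),\qquad\delta b=-2\alpha(x+y),
$$

evaluated at $y^2=1-x^2$. This variation gives $\delta A_1=4\alpha^2x$, $\delta A_2=-4\alpha x$ and $\delta(a+b)=-4\alpha y$. Put $\kappa=1-\chi^2/k^2$. On $R=0$ we find

$$
\begin{gathered}
A=(1-\alpha^2)^2\kappa x^2+O(1),\qquad \delta(e^{2\tilde\gamma}N)=8(1-\alpha^2)^2x^2+O(x),\\
\delta\left[e^{2\tilde\gamma}(A_2^2-A_1^2)\right]=-4(1-\alpha^4)x .
\end{gathered}
$$

The variation of $\psi$ in the first line of (A1) thus contributes $-2k^2\kappa x^2$. The terms in $N$ contribute $8k^2x^2$, and the terms in $\ell^2$ contribute $-4L_z^2/(kx)$. In total,

$$
\mathcal A=(6k^2+2\chi^2)x^2-\frac{4L_z^2}{kx}+O\left(|x|+L_z+\epsilon|x|^3+\frac{L_z^2}{|x|^3}\right). \tag{A3}
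$$

## Appendix B: The resonant Fourier coefficient

We bound (17) from below by Darboux's method in $y$, followed by a saddle-point estimate in $x$. The use of complex singularities to estimate high harmonics of a perturbing function goes back to Poincaré [18]. Both asymptotic methods are described in [19]. On the resonant torus $Q=3n(1+o(1))$ and $L_z\asymp\epsilon^{-1/2}$. All estimates are uniform over the chosen interval of inclinations.

### 1. The angles

By (A2),

$$
\dot x^2=X(\mathcal W_x-Q)=-Qx^2(1+\varpi_x),\qquad \dot y^2=Y(Q+\mathcal W_y)=-Qy^2(1+\varpi_y).
$$

Here $\varpi_x$ and $\varpi_y$ are Laurent polynomials of modulus at most $1/2$ on the annuli $1/c\le|x|,|y|\le c/\epsilon$. In the $1/x$-plane and the $y$-plane respectively, a circuit of the annulus encloses the two physical turning points. It therefore changes the corresponding angle by $2\pi$. On the sheets $\operatorname{Im}w_x>0$ and $\operatorname{Im}w_y<0$ we can write

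$$
e^{iw_x}=Z_x\,x\,e^{\Phi_x(x)},\qquad e^{-iw_y}=Z_y\,y^{-1}e^{\Phi_y(y)} .
$$

The bounded functions $\Phi_x,\Phi_y$ are real Laurent series without constant term. They are fixed by

$$
1+x\Phi_x'\propto(1+\varpi_x)^{-1/2},\qquad 1-y\Phi_y'\propto(1+\varpi_y)^{-1/2}.
$$

At $|x|=c/\epsilon$ and $|y|=1/c$ the motion is close to Keplerian, and the imaginary parts of the angles are bounded. Hence $|Z_x|\asymp\epsilon$ and $|Z_y|\asymp1$.

We will work at $|x|\asymp|y|\asymp\varrho$, where $\varrho\asymp\epsilon^{-1/3}$ or $\varrho\asymp\epsilon^{-1/4}$. Expanding the square roots there gives

$$
\begin{aligned}
\Phi_x&=\frac{kx}{Q}-\frac1{4x^2}\left(1+\frac{\chi^2L_z^2}{k^2Q}\right)+\frac{2\chi L_z}{kQx}+O(\epsilon),\\
\Phi_y&=\frac1{4y^2}\left(1-\frac{L_z^2}{Q}\right)+O(\epsilon).
\end{aligned}\tag{B1}
$$

### 2. The polar integral

Keeping $w_y$ real, move the radial contour in (17) to $|x|\asymp\varrho$. This is allowed because $\mathcal W_1$ is holomorphic in $1/x$, including at $1/x=0$. Then move the polar contour to $|y|=1/c$.

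For fixed $x$, the only singularities of $\mathcal W_1$ are the branch points $y=\pm y_*$, where $y_*=ix(1-x^{-2})^{1/2}$. Put $\mathcal A_0=\varrho^2+L_z^2/\varrho$. For $|y|\asymp\varrho$ away from these points, $\partial_q\psi=O(1/\varrho)$, while the $q$-derivatives of $\tilde\gamma$, $a$ and $b$ are $O(1)$. So (A1) gives $\mathcal W_1=O(\mathcal A_0/\varrho)$ there. Together with Appendix A, this yields

$$
\mathcal W_1=-\frac{3}{2k^3x}\left(1-\frac{y^2}{y_*^2}\right)^{-5/2}\left[\mathcal A+O\left(\frac{\mathcal A_0}{\varrho^{2}}+\mathcal A_0\left|1-\frac{y^2}{y_*^2}\right|\right)\right].
$$

Expand the polar contour to $|y|=2|y_*|$, leaving Hankel loops around radial cuts from $\pm y_*$. The outer circle is smaller than the loops by a factor $2^{-n}e^{o(n)}$. On the loop at $y_*$, put $y=y_*(1+t/n)$. By (B1) and Cauchy's estimate,

$$
n[\Phi_y(y)-\Phi_y(y_*)]=o(|t|).
$$

Hankel's formula therefore applies to the exponent $-5/2$ and gives a nonzero constant times $n^{3/2}$. The two loops add, since $n$ is even.

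The powers $x^{n+1}$, $x^{-n}$ and $x^{-1}$ cancel, and we obtain

$$
c_n=\mathcal Z_n\oint\left[\mathcal A(x)+o(\mathcal A_0)\right]e^{\Psi(x)}\frac{dx}{ix},\qquad |\mathcal Z_n|\asymp n^{3/2}|Z_x|^{n+1}|Z_y|^n\ge(c\epsilon)^{n+1}. \tag{B2}
$$

The phase is $\Psi=(n+1)\Phi_x(x)+n\Phi_y(y_*)-\frac n2\ln(1-x^{-2})$. It is holomorphic, and real for real $x$. By (B1),

$$
\Psi=\frac nQ\left[kx+\frac{\kappa L_z^2}{4x^2}+\frac{2\chi L_z}{kx}\right]+O(1). \tag{B3}
$$

### 3. The radial integral

Put $x=\varrho\zeta$ and $\mathcal N=nk\varrho/Q$, so that $\mathcal N\to\infty$. With the choices below, $\Psi=\mathcal N[\Psi_0(\zeta)+o(1)]$ uniformly near $|\zeta|=1$.

| Spin | Radius | $\Psi_0(\zeta)$ | Maxima of $\operatorname{Re}\Psi_0$ on the unit circle |
|---|---|---|---|
| $\chi^2<1/2$ | $\varrho^3=\kappa L_z^2/(2k)$ | $\zeta+\frac12\zeta^{-2}$ | $\zeta=1$ |
| $\chi^2=1/2$ | $\varrho^2=2\chi L_z/k^2$ | $\zeta+\zeta^{-1}$ | $\zeta=1$ |
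| $\chi^2>1/2$ | $\varrho^3=-\kappa L_z^2/(2k)$ | $\zeta-\frac12\zeta^{-2}$ | $\zeta=e^{\pm i\pi/3}$ |

Each listed maximum is nondegenerate, is a critical point of $\Psi_0$, and has $\operatorname{Re}\Psi_0>0$. We deform the circle slightly so that it passes through the nearby exact saddles $x_s$ of $\Psi$.

The amplitude does not vanish at these saddles. The error in (A3) is $o(\mathcal A_0)$ in all three cases. For $\chi^2=1/2$ the term $-4L_z^2/(kx)$ dominates. Otherwise $x_s^3=(1+o(1))\kappa L_z^2/(2k)$, and

$$
\mathcal A(x_s)=x_s^2\left[6k^2+2\chi^2-\frac8\kappa+o(1)\right]=-2x_s^2\left[\frac{1+4\chi^2(1-\chi^2)}{1-2\chi^2}+o(1)\right].
$$

Thus $|\mathcal A(x_s)|\asymp\mathcal A_0$ for every $0\le\chi<1$. Each saddle contributes to the integral in (B2) a term of modulus

$$
\asymp\mathcal A_0\,\mathcal N^{-1/2}e^{\operatorname{Re}\Psi(x_s)},
$$

which tends to infinity.

For $\chi^2\le1/2$ there is one dominant saddle, and any choice of $\iota_n$ will do. For $\chi^2>1/2$ the two leading contributions are complex conjugates. Their sum carries a factor $\cos\Theta+o(1)$, where

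$$
\Theta=\operatorname{Im}\Psi(x_s)+\text{const}=\left(\tfrac{3\sqrt3}{4}+o(1)\right)\mathcal N .
$$

The phase $\Theta$ is continuous in $\iota$, and $\mathcal N$ is asymptotically a constant times $n^{1/3}\cos^{2/3}\iota$. For large $n$, $\Theta$ therefore changes by more than $\pi$ across the interval of inclinations. We choose $\iota_n$ so that $|\cos\Theta|=1$.

In every case (B2) gives $|c_n|\ge(c\epsilon)^{n+1}$ for all large even $n$. ∎
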